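# A short proof of the stable limit theorem for Biggins' martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iksanov, Kolesko and Meiners proved that if the first term of Biggins' martingale has a power tail of index $\alpha\in(1,2)$, then the rescaled tail of the martingale converges to a randomly scaled $\alpha$-stable autoregressive process. We give a short, self-contained proof under the same hypotheses. It telescopes conditional characteristic functions over the generations and needs no information on the tail or the moments of the martingale limit. In a separate section, the same device reproves the tail theorem on which the original proof was built.

## 1. Introduction

### The theorem

Consider a branching random walk on $\mathbb R$, started from one particle at the origin, with offspring point process $\sum_{j=1}^N\delta_{X_j}$. Here $N\in\{0,1,\dots,\infty\}$ and $\mathbb E N>1$. No assumption is made on the dependence between $N,X_1,X_2,\dots$.

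Individuals are labelled by finite words $u$ over $\mathbb N$. Each word carries an independent copy $\sum_{j=1}^{N(u)}\delta_{X_j(u)}$ of the offspring process. An individual $u$ at position $S(u)$ has children $uj$ at positions $S(u)+X_j(u)$, $j\le N(u)$. Let $\mathcal F_n$ be generated by the copies with $|u|<n$, and write $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$.

Put $m(\theta)=\mathbb E\sum_{j=1}^N e^{-\theta X_j}$. Whenever $m(\theta)<\infty$, Biggins' martingale
$$W_n(\theta)=m(\theta)^{-n}\sum_{|u|=n}e^{-\theta S(u)}$$
is nonnegative with mean one, so it has a finite almost sure limit $W(\theta)$. We fix such a $\theta$ and write $W_n$ and $W$. We set $W_n=1$ for $n<0$.

For $\alpha\in(1,2)$ and $c>0$, let
$$\psi(t)=c\,\frac{\Gamma(2-\alpha)}{\alpha-1}\,|t|^\alpha\Big(\cos\frac{\pi\alpha}2-i\sin\frac{\pi\alpha}2\,\operatorname{sign}t\Big).$$
Then $e^{\psi}$ is the characteristic function of a centred, spectrally positive $\alpha$-stable law, and
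$$\operatorname{Re}\psi\le0,\qquad \psi(at)=a^\alpha\psi(t)\quad(a\ge0).\tag{1}$$

**Theorem 1** ([IKM, Theorem 1.1]). *Suppose that, for some $\alpha\in(1,2)$ and $c>0$,*
$$\kappa:=\frac{m(\alpha\theta)}{m(\theta)^\alpha}<1\qquad\text{and}\qquad\mathbb P(W_1>x)\sim cx^{-\alpha}\quad(x\to\infty).$$
*Put $\rho=\kappa^{1/\alpha}$. Let $(Q_k)_{k\in\mathbb Z}$ be i.i.d. with characteristic function $e^\psi$ and independent of the branching random walk. Let $U_r=\sum_{j\ge0}\rho^jQ_{r-j}$ be the stationary solution of $U_r=\rho U_{r-1}+Q_r$. Then, as $n\to\infty$,*
$$\big(\rho^{-(n-r)}(W-W_{n-r})\big)_{r\ge0}\ \longrightarrow\ W(\alpha\theta)^{1/\alpha}\,(U_r)_{r\ge0}$$
*in the sense of finite-dimensional distributions.*

### Previous work

The one-dimensional convergence is due to Heyde [H] for Galton–Watson processes. Rösler, Topchii and Vatutin [RTV] obtained it for weighted branching processes, assuming in addition that $m((\alpha+\varepsilon)\theta)<\infty$ for some $\varepsilon>0$.

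Theorem 1 is due to Iksanov, Kolesko and Meiners [IKM], whose proof has two stages.

1. They find the exact asymptotics of both tails of $\sum_ja_j(W_{j+1}-W_j)$. This takes a martingale moment inequality, a three-part truncation, Karamata's theorem, Potter-type bounds, a theorem on tails of infinite weighted sums, and an induction using Pratt's lemma.
2. They verify the Gnedenko–Kolmogorov conditions for a triangular array, using a theorem of Biggins [B] on the extremal particle.

Analogues have since been proved for super-Brownian motion by Yang [Y] and for branching Lévy processes by Ren, Song and Zhang [RSZ]. The latter also go through the tail of the martingale limit and the Gnedenko–Kolmogorov theorem.

### What is new

The contribution is the proof, which replaces both stages. We compare the conditional characteristic function of each normalized increment with that of a stable law. At frequency $t$, the error tends to zero and has mean at most $C|t|^\alpha$, uniformly in the generation. These errors add up over the generations, and the relevant frequencies decay geometrically. Dominated convergence therefore finishes the proof.

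No tail estimate for $W$, truncation, moment inequality, tightness argument or limit theorem for triangular arrays is needed. Section 2 contains the whole proof. It uses only the convergence of nonnegative martingales, dominated convergence, a gamma integral and Lévy's continuity theorem. The cases $N=\infty$ and $W(\alpha\theta)=0$ need no separate treatment.

Working increment by increment is suggested as a heuristic in [IKM, Section 1.5]. Telescoping conditional characteristic functions is a standard device of martingale limit theory. Related arguments appear in [RSSZ] for superprocesses, and in [HL, Theorem 8.2], where tightness of the normalized process is a hypothesis.

## 2. Proof of Theorem 1

Set $A_u=m(\alpha\theta)^{-|u|/\alpha}e^{-\theta S(u)}$ if $u$ is born, and $A_u=0$ otherwise. Then
$$Z_n:=\sum_{|u|=n}A_u^\alpha=W_n(\alpha\theta),\qquad \mathbb EZ_n=1,\qquad Z_n\to Z:=W(\alpha\theta)\ \text{ a.s.}$$
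Let $\xi_u=m(\theta)^{-1}\sum_{j=1}^{N(u)}e^{-\theta X_j(u)}-1$. The $\xi_u$ with $|u|=n$ are i.i.d. copies of $\xi:=W_1-1$, independent of $\mathcal F_n$. The normalized increments are
$$D_n:=\rho^{-n}(W_{n+1}-W_n)=\sum_{|u|=n}A_u\xi_u.\tag{2}$$
This series converges absolutely a.s., because $W_n$ and $W_{n+1}$ are finite.

We need two known facts, and we prove both.

**Lemma 2.** *The function $\varphi(t)=\mathbb Ee^{it\xi}$ satisfies $\varphi(t)=1+\psi(t)+o(|t|^\alpha)$ as $t\to0$.*

*Proof.* By conjugation we may take $t>0$. Let $g(y)=e^{iy}-1-iy$. Since $\mathbb E\xi=0$ and $\xi\ge-1$,
$$\varphi(t)-1=\mathbb Eg(t\xi)=O(t^2)+\int_0^\infty g'(y)\,\mathbb P(t\xi>y)\,dy .$$
Here $|g'(y)|\le\min(y,2)$, while $t^{-\alpha}\mathbb P(t\xi>y)$ tends to $cy^{-\alpha}$ and is at most a constant times $y^{-\alpha}$. By dominated convergence,
$$t^{-\alpha}(\varphi(t)-1)\to ic\int_0^\infty(e^{iy}-1)y^{-\alpha}\,dy=ic\,\Gamma(1-\alpha)(-i)^{\alpha-1}=\psi(1).\qquad\square$$

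**Lemma 3.** *$M_n:=\sup_{|u|=n}A_u\to0$ in probability.*

The convergence is in fact almost sure [B, Theorem 3], but we do not need this. The idea of comparing a maximum with a sum is classical here; see [S, Section 3.1].

*Proof.* Splitting at the first generation gives $M_{n+1}^\alpha=\sup_jx_j$ with $x_j=(A_jM_n^{(j)})^\alpha$, where the $M_n^{(j)}$ are i.i.d. copies of $M_n$ independent of $\mathcal F_1$. Take expectations in the inequality $\sup_jx_j+\min(x_1,x_2)\le\sum_jx_j$. Since $\mathbb EZ_1=1$, we get for every $\varepsilon>0$
$$\mathbb EM_{n+1}^\alpha+b\,\varepsilon^\alpha\,\mathbb P(M_n>\varepsilon)^2\le\mathbb EM_n^\alpha,\qquad b:=\mathbb E\big[\min(A_1,A_2)^\alpha\big].$$
Here $b>0$, because $\mathbb EN>1$ forces $\mathbb P(N\ge2)>0$. Summing over $n$ and using $M_0=1$ gives $\sum_n\mathbb P(M_n>\varepsilon)^2<\infty$. $\square$

The next proposition is the core of the proof.

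**Proposition 4.** *Let $t_0,t_1,\dots$ be real numbers such that $t_j\rho^{-j}$ is eventually constant. Then, as $n\to\infty$,*
$$\mathbb E_n\exp\Big(i\sum_{j\ge0}t_jD_{n+j}\Big)\longrightarrow\exp\Big(Z\sum_{j\ge0}\psi(t_j)\Big)\quad\text{in }L^1 .$$

*Proof.* The series on the left converges a.s., because $\rho^jD_{n+j}=\rho^{-n}(W_{n+j+1}-W_{n+j})$. Also $\sum_j|t_j|^\alpha<\infty$, because $\rho<1$.

*Step 1: one generation.* Put $\eta(0)=0$ and
$$\eta(s)=\sup_{0<|t|\le s}|t|^{-\alpha}\,|\varphi(t)-e^{\psi(t)}|\qquad(s>0).$$
By Lemma 2, $\eta(s)\to0$ as $s\to0$. Since $|\varphi-e^\psi|\le2$, the function $\eta$ is also bounded. By (2) and (1),
$$\mathbb E_ke^{itD_k}=\prod_{|u|=k}\varphi(tA_u),\qquad e^{Z_k\psi(t)}=\prod_{|u|=k}e^{\psi(tA_u)} .$$
For factors of modulus at most one, $|\prod z_u-\prod z'_u|\le\sum|z_u-z'_u|$. So these two products differ by at most $|t|^\alpha Z_k\,\eta(|t|M_k)$. Moreover, $|e^{Z_k\psi(t)}-e^{Z_n\psi(t)}|\le|\psi(t)|\,|Z_k-Z_n|$, since $\operatorname{Re}\psi\le0$. Hence
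$$\begin{aligned}\Delta_{n,j}&:=\big|\mathbb E_{n+j}e^{it_jD_{n+j}}-e^{Z_n\psi(t_j)}\big|\\&\le|t_j|^\alpha\Big(Z_{n+j}\,\eta(|t_j|M_{n+j})+|\psi(1)|\,|Z_{n+j}-Z_n|\Big).\end{aligned}\tag{3}$$

We use (3) twice. For fixed $j$, its right side tends to $0$ in probability, by Lemma 3 and because $Z_n\to Z<\infty$. As $\Delta_{n,j}\le2$, this gives $\mathbb E\Delta_{n,j}\to0$. Next, taking expectations in (3) gives $\mathbb E\Delta_{n,j}\le(\sup\eta+2|\psi(1)|)\,|t_j|^\alpha$ for all $n$ and $j$. By dominated convergence,
$$\sum_{j\ge0}\mathbb E\Delta_{n,j}\to0\qquad(n\to\infty).\tag{4}$$

*Step 2: telescoping.* Fix $n$. Write $L_k=\sum_{j<k}t_jD_{n+j}$ and $G_j=e^{Z_n\psi(t_j)}$. Then $L_k$ is $\mathcal F_{n+k}$-measurable, $G_j$ is $\mathcal F_n$-measurable, and $|G_j|\le1$. By the tower property,
$$\mathbb E_ne^{iL_{k+1}}-\prod_{j\le k}G_j=\mathbb E_n\Big[e^{iL_k}\big(\mathbb E_{n+k}e^{it_kD_{n+k}}-G_k\big)\Big]+G_k\Big(\mathbb E_ne^{iL_k}-\prod_{j<k}G_j\Big).$$
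Thus the $L^1$ norm of $\mathbb E_ne^{iL_k}-\prod_{j<k}G_j$, which is zero for $k=0$, grows by at most $\mathbb E\Delta_{n,k}$ from $k$ to $k+1$. Letting $k\to\infty$, bounded convergence yields
$$\mathbb E\,\Big|\mathbb E_n\exp\Big(i\sum_{j\ge0}t_jD_{n+j}\Big)-\exp\Big(Z_n\sum_{j\ge0}\psi(t_j)\Big)\Big|\le\sum_{j\ge0}\mathbb E\Delta_{n,j}.$$
The proposition follows from (4), $Z_n\to Z$ and bounded convergence. $\square$

**Proof of Theorem 1.** Put $T_n=\rho^{-n}(W-W_n)$. Fix real numbers $\beta_0,\dots,\beta_R$ and let $n\ge R$. For $0\le r\le R$,
$$T_{n-r}=\sum_{j\ge0}\rho^jD_{n-r+j}\qquad\text{and}\qquad U_r=\sum_{j\ge0}\rho^jQ_{r-j}.$$
Collecting the terms with $R-r+j=k$ gives
$$\sum_{r=0}^R\beta_rT_{n-r}=\sum_{k\ge0}t_kD_{n-R+k},\qquad\sum_{r=0}^R\beta_rU_r=\sum_{k\ge0}t_kQ_{R-k},$$
with the same coefficients $t_k=\sum_{r=\max(R-k,0)}^R\beta_r\rho^{k-R+r}$. For $k\ge R$, the number $t_k\rho^{-k}$ does not depend on $k$. Proposition 4, applied at time $n-R$, gives
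$$\mathbb E\exp\Big(i\sum_{r=0}^R\beta_rT_{n-r}\Big)\to\mathbb E\exp\Big(Z\sum_{k\ge0}\psi(t_k)\Big)=\mathbb E\exp\Big(iZ^{1/\alpha}\sum_{r=0}^R\beta_rU_r\Big).$$
The equality follows from (1) by conditioning on $Z$. Lévy's continuity theorem completes the proof. $\blacksquare$

**Remark.** The tail hypothesis entered only through Lemma 2. If $\sigma^2=\operatorname{Var}W_1<\infty$, that lemma holds with $\alpha=2$ and $\psi(t)=-\sigma^2t^2/2$, by Taylor's formula. When $m(2\theta)<m(\theta)^2$, the rest of the proof applies unchanged. Up to reindexing, it gives the functional central limit theorem of Iksanov and Kabluchko [IK].

## 3. A by-product: the tail theorem

This section is not needed for Theorem 1. It shows that telescoping also gives the other theorem of [IKM], so nothing is lost by bypassing it.

**Theorem 5** ([IKM, Theorem 2.1]). *Let $\alpha\in(1,2)$, $\kappa<1$ and $\mathbb P(W_1>x)\sim x^{-\alpha}\ell(x)$ with $\ell$ slowly varying. Assume either*

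- *(i) $\ell(x)\to c\in(0,\infty)$, or*
- *(ii) $m((\alpha+\varepsilon)\theta)<\infty$ for some $\varepsilon>0$.*

*For every bounded real sequence $(a_j)$, the series $V=\sum_{j\ge0}a_j(W_{j+1}-W_j)$ converges a.s. and in $L^p$ for $1\le p<\alpha$. With $a^\pm=\max(\pm a,0)$,*
$$\lim_{x\to\infty}\frac{\mathbb P(\pm V>x)}{\mathbb P(W_1>x)}=c_\pm:=\sum_{j\ge0}\kappa^j(a_j^\pm)^\alpha .$$

We use three classical results.

- **(a)** [BE] If $d_j$ are martingale differences and $1\le p\le2$, then $\mathbb E|\sum d_j|^p\le2\sum\mathbb E|d_j|^p$.
- **(b)** Potter's bound [BGT, Theorem 1.5.6]. Let $h$ be positive and nondecreasing on $(0,1]$, and regularly varying at $0$ with index $\alpha$. For each $\delta>0$ there is $K$ such that $h(ty)\le Kh(t)(y^{\alpha-\delta}+y^{\alpha+\delta})$ whenever $t,ty\in(0,1]$.
- **(c)** [GK, §25] Suppose that $\tau_k\downarrow0$ and that $(\mathbb Ee^{is\tau_kV})^k$ converges to an infinitely divisible characteristic function whose Lévy measure $\nu$ has no atoms. Then $k\,\mathbb P(\pm\tau_kV>1)\to\nu\{x:\pm x>1\}$.

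*Proof.* Put $Y_u=\rho^{|u|}A_u$ and $\mu(p)=m(p\theta)/m(\theta)^p$. Then
$$W_{j+1}-W_j=\sum_{|u|=j}Y_u\xi_u,\qquad\mathbb E\sum_{|u|=j}Y_u^p=\mu(p)^j.$$
The function $\mu$ is convex with $\mu(1)=1$ and $\mu(\alpha)=\kappa$, so $\mu<1$ on $(1,\alpha]$. Let $V_k=\sum_{j<k}a_j(W_{j+1}-W_j)$. For $1<p<\alpha$, two applications of (a) give
$$\sup_k\mathbb E|V_k|^p\le4\,\mathbb E|\xi|^p\sum_j|a_j|^p\mu(p)^j<\infty.$$
So the martingale $(V_k)$ converges a.s. and in $L^p$.

From now on, take $c=1$ in the definition of $\psi$. Put $h(t)=\mathbb P(t\xi>1)$ and $w(y)=|y|^{\alpha-\delta}+|y|^{\alpha+\delta}$. In case (i) take $\delta=0$. In case (ii), where $\mu$ is continuous at $\alpha$, take $\delta>0$ so small that $\alpha\pm\delta\in(1,2)$ and $\mu(\alpha\pm\delta)<1$. Then, for some $K$,
$$h(ty)\le Kh(t)\,w(y)\qquad(0<t\le1,\ y>0).\tag{5}$$
In case (i) this is immediate. In case (ii) it is (b) when $y\le1/t$. For $y>1/t$ it follows from the case $y=1/t$ after enlarging $K$, since $h\le1$, $h(1)>0$ and $w(y)\ge w(1/t)$.

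Repeat the proof of Lemma 2, dividing by $h(t)$ instead of $t^\alpha$ and dominating $\mathbb P(t\xi>y)=h(t/y)$ by (5). This gives $\varphi(t)-1\sim\psi(1)h(t)$ as $t\downarrow0$. In particular, $|\varphi(t)-1|/h(|t|)$ is bounded over all $t\ne0$. Hence, for some $C$ and every real $y$,
$$\lim_{t\downarrow0}\frac{\varphi(ty)-1}{h(t)}=\psi(y),\qquad\sup_{0<t\le1}\frac{|\varphi(ty)-1|}{h(t)}\le Cw(y).\tag{6}$$

Now telescope over the generations. For real $s$,
$$\frac{\mathbb Ee^{istV}-1}{h(t)}=\sum_{j\ge0}\mathbb E\bigg[e^{istV_j}\,\frac{\prod_{|u|=j}\varphi(tsa_jY_u)-1}{h(t)}\bigg].$$
Use (6) and the identity $\prod_kz_k-1=\sum_k(z_k-1)\prod_{l<k}z_l$. They show that the inner fraction has modulus at most $C\sum_{|u|=j}w(sa_jY_u)$ and tends a.s. to $\psi(sa_j)\sum_{|u|=j}Y_u^\alpha$. The expectations of these bounds are summable in $j$, because $\mu(\alpha\pm\delta)<1$. By dominated convergence,
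$$\lim_{t\downarrow0}\frac{\mathbb Ee^{istV}-1}{h(t)}=\sum_{j\ge0}\kappa^j\psi(sa_j)=c_+\psi(s)+c_-\psi(-s).$$

By regular variation, we can choose $\tau_k\downarrow0$ with $kh(\tau_k)\to1$. Then
$$(\mathbb Ee^{is\tau_kV})^k\to\exp\big(c_+\psi(s)+c_-\psi(-s)\big).$$
Since $\psi(s)=\int_0^\infty g(sx)\,\alpha x^{-\alpha-1}dx$, fact (c) gives $k\,\mathbb P(\pm V>1/\tau_k)\to c_\pm$.

Finally, let $x\to\infty$ and choose $k$ with $1/\tau_k\le x<1/\tau_{k+1}$. By monotonicity, $k\,\mathbb P(\pm V>x)\to c_\pm$ and $k\,\mathbb P(\xi>x)\to1$. As $\mathbb P(\xi>x)\sim\mathbb P(W_1>x)$, the theorem follows. $\blacksquare$
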